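\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\title[Periodic structure of Delone sets of low complexity]{\bf Periodic decomposition and congruence complexity for general Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

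\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We describe Delone sets in \(\R^d\) that have few patches of a single radius \(T\), assuming neither repetitivity nor the Meyer property. Let \(R\) be the covering radius. If there are at most \((T/36d^3R)^{d-j+1}\) patches modulo translation, we prove that the indicator function of the set is a finite sum of bounded functions, each with \(j\) independent periods. The Period Conjecture of Lagarias and Pleasants, false as first stated, thus holds in an additive form for every \(d\) and \(j\), with optimal exponents. Herva and Kari had obtained an asymptotic version for Meyer sets and \(j=1\). We also answer an open question of Lagarias and Pleasants on patches counted up to congruence: a planar Delone set with at most \((T/700R)^2\) congruence classes of patches has a non-zero period. The non-periodic sets of almost linear congruence complexity, known in every dimension \(d \geq 3\), therefore have no planar analogue. Both proofs localise the principle that a short return vector to a full patch is a period.
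\end{abstract}

\maketitle

\section{Introduction}

A crystal looks the same from many places: however large the radius \(T\), only a bounded number of different patches of that radius occur around its atoms. A defect changes this. If one point is deleted from \(\Z^d\), a patch can record where the hole is, and the number of patches grows like \(T^d\). If a whole line is deleted it grows like \(T^{d-1}\), and one period survives. It is natural to expect, conversely, that a pattern with few patches must have many periods. For bi-infinite words this is the theorem of Morse and Hedlund \cite{MH38}. For colourings of \(\Z^2\) it is the subject of Nivat's conjecture, see for instance \cite{EKM03,QZ04,CK15,KS20}.

The corresponding questions for Delone sets \(X \subset \R^d\) were raised by Lagarias and Pleasants \cite{LP02,LP03}. Write \(N_X(T)\) for the number of patches of radius \(T\) modulo translation, \(N_X^*(T)\) for their number up to congruence, and \(R\) for the covering radius. It is shown in \cite{LP02} that \(X\) has \(d\) independent periods if \(N_X(T) < T/2R\) for one value of \(T\). Dolbilin, Lagarias and Senechal \cite{DLS98} had proved the same for \(N_X^*\), with a smaller constant. This paper concerns two problems about what happens beyond linear growth.

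The first comes from the Period Conjecture \cite[Conjecture 2.2]{LP03}, which predicts \(j\) independent periods whenever \(N_X(T) < cT^{d-j+1}\) for all large \(T\), for a suitably small \(c\). Cassaigne disproved it, see \cite[Section 1.3]{HK25}, and the problem became to find what such a bound does imply. For colourings of \(\Z^d\), Kari and Szabados \cite{KS20} showed that low complexity forces a decomposition as a finite \emph{sum} of periodic functions, and Herva and Kari \cite{HK24} characterised algebraically when the summands can be given several periods. More recently, they proved that a Meyer set with \(N_X(T) = o(T^d)\) is a finite sum of periodic functions, which they offer as a corrected form of the conjecture \cite{HK25}. Here `Meyer' means that \(X-X\) is also a Delone set. That assumption supplies a finite sampling set which sees no more patterns than it has points, as the algebraic method requires. To our knowledge, the corrected statement was open for general Delone sets. We prove it for all of them, for every \(j\), and from a single radius.

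\begin{customthm}{\ref{thm:decomposition}}
Let \(X \subset \R^d\) be a Delone set with covering radius \(R\), and let \(1 \leq j \leq d\). If
\[
N_X(T) \leq \left(\frac{T}{36d^3R}\right)^{d-j+1}
\]
for some \(T > 0\), then \(\one_X\) is a finite sum of bounded real functions, each of which has \(j\) linearly independent periods.
\end{customthm}

The exponent is optimal for all \(d\) and \(j\) (Example \ref{exp:sharp}), and there are sets satisfying the hypothesis that are neither periodic nor Meyer (Example \ref{exp:layers}). As an application, the bound \(N_X(T) > (T/36d^3R)^d\) holds at every radius for any Delone set whose Bragg peaks are somewhere dense, or whose diffraction has a non-zero absolutely continuous part; see Corollary \ref{cor:diffraction}.

The second problem concerns \(N_X^*\). This is the appropriate count for patterns of pinwheel type, where patches occur in infinitely many orientations and \(N_X(T)\) is infinite. Dolbilin and Pleasants constructed non-periodic Delone sets with \(N_X^*(T) = O(T^{1+\varepsilon})\), for every \(d \geq 3\) and \(\varepsilon > 0\). Reporting this in \cite[Section 2]{LP03}, Lagarias and Pleasants pose the open question of whether such sets exist in the plane. In \cite[Section 2]{LP02} they single out \(d=2\), \(j=1\) as the only case in which a congruence version of their conjecture might extend the result of \cite{DLS98}. We show that it does.

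\begin{customthm}{\ref{thm:congruence}}
Let \(X \subset \R^2\) be a Delone set with covering radius \(R\). If
\[
N_X^*(T) \leq \left(\frac{T}{700R}\right)^2
\]
for some \(T > 0\), then \(X + v = X\) for some \(v \neq \zero\).
\end{customthm}

Our starting point is the mechanism behind Walton's recognisability theorem for non-minimal pattern spaces \cite{Wal25}. There, a pigeonhole argument produces a short return vector to one large patch. That patch is `full', in that it contains all patches of a smaller size, and this forces the vector to be a period \cite[Section 2.6]{Wal25}. Versions for repetitive patterns appear in \cite{Mos92,Sol98,LP02}; see also Lenz's complexity bound for linearly repetitive sets \cite{Len04}. The point of Walton's formulation is that fullness is needed in one place only.

A bound on complexity gives short return vectors everywhere, but no full patch of comparable size need exist. We therefore apply the principle to auxiliary patterns. Near any point, the short local periods span a subspace, and the pattern can be continued periodically along the parallel affine subspace through that point. For this continuation a small ball \emph{is} full, so each new short return vector in its direction is a period of it. This lets us cut space into cells, on each of which the pattern agrees with a single continuation. We arrange that each cell is locally invariant under a \emph{continuous} family of translations. A difference operator with long steps can then be factored through one with arbitrarily short steps, and the latter can be checked locally. For Theorem \ref{thm:congruence}, the same principle also eliminates local rotational symmetries.

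We have not optimised the constants, although it is worth noting that neither involves the packing radius. The summands in Theorem \ref{thm:decomposition} are not claimed to be indicator functions. Apart from the existence of invariant means on \(\Z^j\), the proofs of the two theorems are self-contained.

\subsection{Organisation of paper}

Section \ref{sec:patterns} introduces local periods and the continuation of a pattern along an affine subspace. The cells are constructed in Section \ref{sec:cells}. Both sections apply to arbitrary patterns. In Section \ref{sec:decomposition} we state Theorem \ref{thm:decomposition}, draw its consequences and then prove it. Section \ref{sec:congruence} treats congruence classes in the plane and is independent of Section \ref{sec:decomposition}. Examples showing the limits of the results are given in Section \ref{sec:examples}.

\section{Patterns and local periods}
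\label{sec:patterns}

Let \(E = \R^d\), with the Euclidean norm. We write \(B(x,s)\) for the closed ball of radius \(s\) about \(x\), and \(B_s \coloneqq B(\zero,s)\). A \textbf{flat} is an affine subspace \(H = x+V\), and the linear subspace \(V\) is its \textbf{direction}.

\subsection{Patches and complexity}
We borrow the following notation from \cite{Wal25}.

\begin{definition}
A \textbf{pattern} is a function \(\cP\) from \(E\), or from a flat, to a set of labels. Its value at \(x\) is written \(\cP[x]\). A \textbf{period} is a vector \(v\), in the direction of the domain, with \(\cP[x+v] = \cP[x]\) for all \(x\). For a pattern on \(E\), the \textbf{patch} \(\cP[x,s]\) is the function \(u \mapsto \cP[x+u]\) on \(B_s\).
\end{definition}

\begin{definition}
A \textbf{Delone set} is a uniformly discrete set \(X \subset E\) that meets every closed ball of some radius \(R\). The least such \(R\) is its \textbf{covering radius}. The \textbf{\(T\)-patches} of \(X\) are the finite sets \((X-x) \cap B_T\), for \(x \in X\). We let \(N_X(T)\) be the number of \(T\)-patches, and \(N_X^*(T)\) their number modulo the orthogonal group.
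\end{definition}

Thus \(1 \leq N_X^*(T) \leq N_X(T) \leq \infty\). The pattern associated to \(X\) is always its indicator function \(\cP = \one_X\).

\subsection{Local periods}

\begin{notation}\label{not:scales}
We fix a pattern \(\cP\) on \(E\) and a length \(\ell > 0\), and put \(D \coloneqq d\ell\) and \(\rho \coloneqq 5dD\).
\end{notation}

\begin{definition}
A vector \(v \in B_\ell\) is a \textbf{local period} on \(B(x,s)\) if \(\cP[y+v] = \cP[y]\) whenever \(y\) and \(y+v\) both lie in \(B(x,s)\). The set of these vectors is denoted by \(\Per(x,s)\), and its linear span by \(W(x,s)\).
\end{definition}

The set \(\Per(x,s)\) is symmetric about \(\zero\) and depends only on the patch \(\cP[x,s]\). Smaller balls have more local periods:
\begin{equation}\label{eq:monotone}
\text{if } B(y,t) \subseteq B(x,s) \text{ then } \Per(x,s) \subseteq \Per(y,t) \text{ and } W(x,s) \subseteq W(y,t).
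\end{equation}
Any number of steps along independent local periods can be combined at a fixed cost in radius:

\begin{lemma}\label{lem:chains}
Let \(u_1, \ldots, u_m \in \Per(x,s)\) be linearly independent. Let \(V\) be their span and \(\Lambda\) the group they generate.
\begin{enumerate}
	\item For every \(y \in E\), each coset of \(\Lambda\) contained in \(y+V\) meets \(B(y,D)\).
	\item If \(y\), \(y' \in B(x,s-D)\) and \(y'-y \in \Lambda\), then \(\cP[y] = \cP[y']\).
\end{enumerate}
\end{lemma}

\begin{proof}
Each coset in (1) contains a point \(y + \sum \theta_i u_i\) with \(0 \leq \theta_i < 1\), and \(m\ell \leq D\).

For (2), after changing signs we may write \(y'-y = \sum n_i u_i\) with integers \(n_i \geq 0\). Walk from \(y\) to \(y'\) by taking the \(k\)th step \(u_i\) at time \(k/n_i\), for \(1 \leq k \leq n_i\), with simultaneous steps taken in any order. Just after a step at time \(t\), the number of steps \(u_i\) taken lies between \(tn_i - 1\) and \(tn_i\). So the walk is then within \(D\) of the point \(y + t(y'-y) \in B(x,s-D)\). It never leaves \(B(x,s)\), and hence no step changes the label.
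\end{proof}

\subsection{Full patches and continuation along flats}

\begin{definition}
A \textbf{crystal} on a flat \(H\) is a pattern on \(H\) whose periods of length at most \(\ell\) span the direction of \(H\).
\end{definition}

Every patch of a crystal, of whatever size, has a centre within \(D\) of any given point of \(H\). The full patch principle of \cite[Section 2.6]{Wal25} therefore takes the following form.

\begin{lemma}\label{lem:full}
Let \(\cF\) be a crystal on \(H\), let \(x \in H\) and let \(v\) be in the direction of \(H\). If \(\cF[y+v] = \cF[y]\) for all \(y \in H \cap B(x,D)\), then \(v\) is a period of \(\cF\).
\end{lemma}

\begin{proof}
Given \(y \in H\), there is a period \(\lambda\) of \(\cF\) with \(y+\lambda \in B(x,D)\), as in Lemma \ref{lem:chains} (1). Then \(\cF[y+v] = \cF[y+\lambda+v] = \cF[y+\lambda] = \cF[y]\).
\end{proof}

\begin{lemma}\label{lem:continuation}
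Let \(V\) be spanned by a subset of \(\Per(x,3D)\). There is a unique crystal \(\cF_{x,V}\) on \(x+V\) that agrees with \(\cP\) on \((x+V) \cap B(x,2D)\). Moreover:
\begin{enumerate}
	\item every \(v \in V \cap \Per(x,2D)\) is a period of \(\cF_{x,V}\);
	\item if \(V\) is spanned by a subset of \(\Per(z,4D)\), and \(x\), \(x' \in B(z,D)\) satisfy \(x'-x \in V\), then \(\cF_{x,V} = \cF_{x',V}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis of \(V\) in \(\Per(x,3D)\), generating a group \(\Lambda\). By Lemma \ref{lem:chains}, each coset of \(\Lambda\) in \(x+V\) meets \(B(x,2D)\), and \(\cP\) is constant on the intersection. Giving the whole coset this label defines a crystal as required.

Let \(\cF\) be any crystal on \(x+V\) agreeing with \(\cP\) on \((x+V) \cap B(x,2D)\), and let \(v\) be as in (1). For \(y \in (x+V) \cap B(x,D)\) we have \(y+v \in B(x,2D)\), so \(\cF[y+v] = \cF[y]\). By Lemma \ref{lem:full}, \(v\) is a period of \(\cF\). This proves (1). It also shows that \(\cF\) is \(\Lambda\)-periodic, which gives uniqueness.

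For (2), take the basis in \(\Per(z,4D)\) instead. Then \(\cP\) is constant on the intersection of each coset with \(B(z,3D)\). This ball contains both \(B(x,2D)\) and \(B(x',2D)\), so the constructions at \(x\) and at \(x'\) give the same crystal.
\end{proof}

\section{Cells of a locally periodic pattern}
\label{sec:cells}

In this section we assume that \(\Per(z,\rho) \neq \{\zero\}\) for every \(z \in E\). A useful picture is that of several three-dimensional crystals, separated by planar walls which meet along lines. There are three independent local periods inside a crystal, two near a wall and one near a line. The following result recovers enough of this picture in general.

\begin{proposition}\label{prop:cells}
There is a partition of \(E\) into sets, called \textbf{cells}, with the following properties. Each cell \(C\) lies in a flat \(H_C\) of positive dimension, called the \textbf{rank} of \(C\), and \(\cP\) agrees on \(C\) with a crystal \(\cF_C\) on \(H_C\). Whenever \(x \in C\) and \(x\), \(x' \in B(z,D)\):
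\begin{enumerate}
	\item every \(v \in \Per(z,\rho)\) is in the direction of \(H_C\) and is a period of \(\cF_C\);
	\item if \(x'-x \in W(z,\rho)\) then \(x' \in C\);
	\item if the cells of \(x\) and \(x'\) both have rank \(d\) then \(x' \in C\).
\end{enumerate}
\end{proposition}

Note that (2) concerns all real combinations of local periods, not just integer ones. To obtain it, we thicken the points with \(m\) independent local periods to \(m\)-dimensional discs, and test each value of \(m\) at its own radius.

\begin{definition}
For \(0 \leq m \leq d\) let \(s_m \coloneqq (4(d-m)+1)D\). Thus \(s_0 \leq \rho\), \(s_{m-1} = s_m + 4D\) and \(s_d = D\). For \(1 \leq m \leq d\), let \(U_m\) be the set of \(x \in E\) for which there is a point \(y \in B(x,D)\), called a \textbf{witness}, with
\[
\dim W(y,s_m) = m \quad \text{and} \quad x-y \in W(y,s_m).
\]
We put \(S_m \coloneqq U_m \setminus (U_1 \cup \cdots \cup U_{m-1})\).
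\end{definition}

\begin{lemma}\label{lem:strata}
Let \(1 \leq m \leq d+1\). If \(x \notin U_1 \cup \cdots \cup U_{m-1}\) then \(\dim W(x,s_{m-1}) \geq m\). In particular, the sets \(S_1, \ldots, S_d\) partition \(E\).
\end{lemma}

\begin{proof}
The case \(m=1\) follows from our standing assumption and (\ref{eq:monotone}). Suppose the claim holds for some \(m \leq d\), and that \(x \notin U_1 \cup \cdots \cup U_m\). Then \(\dim W(x,s_m) \geq \dim W(x,s_{m-1}) \geq m\). If \(\dim W(x,s_m)\) were \(m\), then \(x\) would lie in \(U_m\), with itself as witness. So it is at least \(m+1\), completing the induction. The case \(m = d+1\) shows that the sets \(U_m\) cover \(E\).
\end{proof}

\begin{lemma}\label{lem:invariance}
Let \(x \in S_m \cap B(z,D)\), and for \(1 \leq k \leq m\) put \(V_k \coloneqq W(z,s_k+3D)\). If \(p\), \(q \in B(z,D)\) and \(q-p \in V_k\), then \(p \in U_k\) if and only if \(q \in U_k\). Moreover, \(W(x,s_{m-1}) = V_m\) and this space has dimension \(m\).
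\end{lemma}

\begin{proof}
Since \(B(z,s_k+3D) \subseteq B(x,s_{k-1})\), we have \(W(x,s_{k-1}) \subseteq V_k\). So \(\dim V_k \geq k\), by Lemma \ref{lem:strata}.

Suppose that \(p \in U_k\), with witness \(y\). Then \(y \in B(z,2D)\), so \(V_k \subseteq W(y,s_k)\) by (\ref{eq:monotone}). Comparing dimensions,
\begin{equation}\label{eq:witness}
V_k = W(y,s_k) \quad \text{and} \quad \dim V_k = k.
\end{equation}
Take a basis of \(V_k\) in \(\Per(z,s_k+3D)\), generating a group \(\Lambda\). As \(y \in q + V_k\), Lemma \ref{lem:chains} (1) gives a point \(y' \in (y+\Lambda) \cap B(q,D)\). The balls \(B(y,s_k)\) and \(B(y',s_k)\) both lie in \(B(z,s_k+2D)\), so \(\cP[y,s_k] = \cP[y',s_k]\) by Lemma \ref{lem:chains} (2). Hence \(W(y',s_k) = V_k\), and \(y'\) is a witness for \(q \in U_k\). The converse follows by symmetry.

Finally, (\ref{eq:witness}) with \(k=m\) and \(p=x\) gives \(\dim V_m = m\). The subspace \(W(x,s_{m-1})\) of \(V_m\) has dimension at least \(m\), so the two are equal.
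\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
For \(x \in S_m\), let \(V(x) \coloneqq W(x,s_{m-1})\). This has dimension \(m\), by Lemma \ref{lem:invariance} with \(z=x\). Since \(s_{m-1} \geq 3D\), Lemma \ref{lem:continuation} provides a crystal \(\cF_x \coloneqq \cF_{x,V(x)}\) with \(\cF_x[x] = \cP[x]\). Put \(x\) and \(x'\) in the same cell when \(\cF_x\) and \(\cF_{x'}\) have the same domain and are equal. This common domain and crystal are \(H_C\) and \(\cF_C\).

Now let \(x \in C \cap S_m\) and \(x\), \(x' \in B(z,D)\), and use the notation of Lemma \ref{lem:invariance}. By (\ref{eq:monotone}) we have \(W(z,\rho) \subseteq V_k\) for all \(k \leq m\), and \(\Per(z,\rho) \subseteq \Per(x,2D)\). Since \(V(x) = V_m\), property (1) follows from Lemma \ref{lem:continuation} (1).

In the situation of (2), Lemma \ref{lem:invariance} shows that \(x\) and \(x'\) belong to the same sets among \(U_1, \ldots, U_m\). So \(x' \in S_m\), and also \(x'-x \in V_m\). These two facts hold in the situation of (3) too, where \(m=d\) and \(V_m = E\). In either case, Lemma \ref{lem:invariance} applied to \(x'\) gives \(V(x') = V_m = V(x)\). This space is spanned by \(\Per(z,s_m+3D) \subseteq \Per(z,4D)\), so \(\cF_x = \cF_{x'}\) by Lemma \ref{lem:continuation} (2).
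\end{proof}

\section{Periodic decomposition}
\label{sec:decomposition}

We now come to the first main result.

\begin{theorem}\label{thm:decomposition}
Let \(X \subset \R^d\) be a Delone set with covering radius \(R\), and let \(1 \leq j \leq d\). If
\begin{equation}\label{eq:low}
N_X(T) \leq \left(\frac{T}{36d^3R}\right)^{d-j+1}
\end{equation}
for some \(T > 0\), then \(\one_X\) is a finite sum of bounded real functions, each of which has \(j\) linearly independent periods.
\end{theorem}

We first record two consequences. For \(w \in E\) and \(f \colon E \to \R\), write \((\Delta_w f)(x) \coloneqq f(x+w)-f(x)\). These operators commute. Hence, if \(\one_X = f_1 + \cdots + f_n\) and \(w_i\) is a period of \(f_i\), then
\begin{equation}\label{eq:annihilator}
\Delta_{w_1} \cdots \Delta_{w_n} \one_X = 0.
\end{equation}
Following \cite{KS20,HK25}, an \textbf{annihilator} of \(X\) is a finite linear combination of translation operators that sends \(\one_X\) to zero. The operator in (\ref{eq:annihilator}) is non-zero when all \(w_i \neq \zero\), since the group ring of \(E\) has no zero divisors. Taking \(j=1\) thus removes the Meyer hypothesis from the complexity bound of \cite{HK25}:

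\begin{corollary}
If a Delone set \(X \subset \R^d\) has no non-zero annihilator, then \(N_X(T) > (T/36d^3R)^d\) for all \(T > 0\).
\end{corollary}

An \textbf{autocorrelation} of \(X\) is a vague limit \(\gamma\) of the measures \(\vol(B_s)^{-1} \sum_{x,y \in X \cap B_s} \delta_{x-y}\) along some sequence \(s \to \infty\). Its Fourier transform \(\widehat{\gamma}\) is a positive measure, called a \textbf{diffraction measure} of \(X\), see \cite{Hof95}.

\begin{corollary}\label{cor:diffraction}
Let \(1 \leq k \leq d\). If the support of some diffraction measure of a Delone set \(X\) has Hausdorff dimension greater than \(k-1\), then \(N_X(T) > (T/36d^3R)^k\) for all \(T > 0\).
\end{corollary}

\begin{proof}
Suppose the bound fails. By Theorem \ref{thm:decomposition} with \(j = d-k+1\), we have \(\one_X = f_1 + \cdots + f_n\), where \(f_i\) has a set \(\beta_i\) of \(j\) independent periods. The set
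\[
Z_i \coloneqq \{\xi \in E \mid \xi \cdot w \in \Z \text{ for all } w \in \beta_i\}
\]
is a countable union of flats of dimension \(k-1\). It is enough to show that the support of \(\widehat{\gamma}\) lies in \(Z_1 \cup \cdots \cup Z_n\).

Given \(\xi_0\) outside this union, choose \(w_i \in \beta_i\) with \(\xi_0 \cdot w_i \notin \Z\), and let \(\Delta \coloneqq \Delta_{w_1} \cdots \Delta_{w_n}\), acting also on measures. By (\ref{eq:annihilator}), the measure \(\Delta \sum_{x \in X \cap B_s} \delta_x\) is carried by points within a bounded distance of \(\partial B_s\), so has total variation \(O(s^{d-1})\). Its convolution with \(\sum_{y \in X \cap B_s} \delta_{-y}\) has variation \(O(s^{d-1})\) on each fixed ball, since \(X\) is uniformly discrete. Dividing by \(\vol(B_s)\) gives \(\Delta \gamma = 0\) in the limit. Therefore \(\prod_i (e^{2\pi \mathrm{i}\, \xi \cdot w_i} - 1) \, \widehat{\gamma} = 0\). The product does not vanish near \(\xi_0\), so \(\xi_0\) is not in the support of \(\widehat{\gamma}\).
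\end{proof}

\subsection{Proof of Theorem \ref{thm:decomposition}}
The complexity bound is used only to find local periods, and to confine them to a finite set.

\begin{lemma}\label{lem:pigeonhole}
Assume (\ref{eq:low}), and take \(\cP = \one_X\) and \(\ell = T/6d^2\) in Notation \ref{not:scales}. Then \(\dim W(z,\rho) \geq j\) for all \(z \in E\), and the set \(\bigcup_{z \in E} \Per(z,\rho)\) is finite.
\end{lemma}

\begin{proof}
Let \(k \coloneqq d-j+1\). We have \(\rho + \ell \leq T\) and \(1 \leq N_X(T) \leq (\ell/6dR)^k\), so \(\ell \geq 6dR\). Put \(L \coloneqq \lfloor \ell/6dR \rfloor\).

Suppose that \(\dim W(z,\rho) \leq j-1\). Then there are orthonormal vectors \(e_1, \ldots, e_k\) perpendicular to \(W(z,\rho)\). For each \(a \in \{0,\ldots,L\}^k\), choose \(x_a \in X\) within \(R\) of \(z + 3R\sum a_i e_i\). Since \(3RL\sqrt{k} + 2R \leq \ell\), the points \(x_a\) are within \(\ell\) of \(z\) and of each other. There are \((L+1)^k > N_X(T)\) indices, so \(\cP[x_a,T] = \cP[x_b,T]\) for some \(a \neq b\). As \(B(z,\rho) \subseteq B(x_a,T)\), the return vector \(v \coloneqq x_b - x_a\) belongs to \(\Per(z,\rho)\). But if \(a_i \neq b_i\) then \(|v \cdot e_i| \geq 3R-2R > 0\), contradicting the choice of \(e_i\).

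For the second claim, let \(v \in \Per(z,\rho)\) and take \(x \in X \cap B(z,R)\). Then \(x+v \in B(z,\rho)\), so \(x+v \in X\). Thus \(v\) belongs to one of the finitely many \(T\)-patches of \(X\), each of which is a finite set.
\end{proof}

The theorem now follows from the next result, in which no discreteness is assumed.

\begin{proposition}\label{prop:local to global}
Let \(\cP = f \colon E \to \R\) be bounded, let \(j \geq 1\) and let \(Q \subset E\) be finite. Suppose that \(Q \cap \Per(z,\rho)\) contains \(j\) linearly independent vectors for every \(z \in E\). Let \(\cB\) be the set of linearly independent \(j\)-element subsets of \(Q\). Then \(f = \sum_{\beta \in \cB} f_\beta\), where each \(f_\beta\) is bounded and has every element of \(\beta\) as a period.
\end{proposition}

\begin{proof}
Let \(\Lambda_\beta\) be the group generated by \(\beta\). We first show that
\begin{equation}\label{eq:killed}
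\Big(\prod_{\beta \in \cB} \Delta_{w_\beta}\Big) f = 0 \quad \text{for all choices of } w_\beta \in \Lambda_\beta.
\end{equation}
Fix such a choice, and an integer \(n \geq 1\) with \(\sum_\beta \|w_\beta\| \leq nD\). Take the cells of Proposition \ref{prop:cells}. At any given point, the left-hand side of (\ref{eq:killed}) involves finitely many values of \(f\), hence finitely many cells. So it suffices to prove (\ref{eq:killed}) with \(f\one_C\) in place of \(f\), for each cell \(C\).

Let \(\cB_C\) consist of those \(\beta \in \cB\) that are contained in \(\Per(z,\rho)\) for some \(z\) with \(B(z,D) \cap C \neq \emptyset\). For \(z \in E\) we have
\[
\Big(\prod_{\beta \in \cB_C} \Delta_{w_\beta/n}\Big) \one_C \,(z) = \sum_{I \subseteq \cB_C} (-1)^{\#(\cB_C \setminus I)} \, \one_C\Big(z + \frac{1}{n}\sum_{\beta \in I} w_\beta\Big),
\]
and all the points on the right lie in \(B(z,D)\). If this ball misses \(C\), the sum is zero. Otherwise, choose \(\beta_0 \in \cB\) with \(\beta_0 \subseteq \Per(z,\rho)\). Then \(\beta_0 \in \cB_C\) and \(w_{\beta_0}/n \in W(z,\rho)\). By Proposition \ref{prop:cells} (2), the terms for \(I\) and \(I \cup \{\beta_0\}\) cancel whenever \(\beta_0 \notin I\). So the sum vanishes for every \(z\). Since \(\Delta_w g(x) = \sum_{i=0}^{n-1} \Delta_{w/n}\, g(x + iw/n)\) for any function \(g\), it follows that
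\[
\Big(\prod_{\beta \in \cB_C} \Delta_{w_\beta}\Big) \one_C = 0.
\]
Extend \(\cF_C\) by zero to a function \(F\) on \(E\), so that \(f\one_C = F\one_C\). By Proposition \ref{prop:cells} (1), \(w_\beta\) is a period of \(F\) for each \(\beta \in \cB_C\). So multiplication by \(F\) commutes with these operators \(\Delta_{w_\beta}\), and their product sends \(f\one_C\) to zero. Applying the remaining factors proves (\ref{eq:killed}).

It remains to pass from (\ref{eq:killed}) to a decomposition, which is a standard averaging argument, cf.\ \cite{LR90,Gaj92}. List the groups \(\Lambda_\beta\) as \(\Lambda_1, \ldots, \Lambda_r\) and choose an invariant mean on each. For bounded \(g\), let \((M_i g)(x)\) be the mean of the function \(w \mapsto g(x+w)\) on \(\Lambda_i\). Then \(M_i g\) is bounded and \(\Lambda_i\)-periodic. The operator \(M_i\) is linear, commutes with translations and fixes \(\Lambda_i\)-periodic functions. Define \(g_0 \coloneqq f\) and \(g_i \coloneqq g_{i-1} - M_i g_{i-1}\). We claim that
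\[
\Delta_{w_{i+1}} \cdots \Delta_{w_r} g_i = 0 \quad \text{for all } w_{i+1} \in \Lambda_{i+1}, \ldots, w_r \in \Lambda_r.
\]
For \(i=0\) this is (\ref{eq:killed}). If it holds for \(i-1\), then \(h \coloneqq \Delta_{w_{i+1}} \cdots \Delta_{w_r} g_{i-1}\) is \(\Lambda_i\)-periodic, so \(\Delta_{w_{i+1}} \cdots \Delta_{w_r} g_i = h - M_i h = 0\). The case \(i=r\) says that \(g_r = 0\). Hence \(f = \sum_{i=1}^r M_i g_{i-1}\), as required.
\end{proof}

Theorem \ref{thm:decomposition} follows by taking \(f = \one_X\), and for \(Q\) the finite set of Lemma \ref{lem:pigeonhole}.

\begin{remark}
The operators \(M_i\) do not increase the quantity \(\sup_x \sum_{y \in B(x,1)} |g(y)|\), as one sees by considering finite partial sums. So the summands may be regarded as translation bounded weighted Dirac combs, with sum \(\sum_{x \in X} \delta_x\).
\end{remark}

\section{Congruence complexity in the plane}
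\label{sec:congruence}

\begin{theorem}\label{thm:congruence}
Let \(X \subset \R^2\) be a Delone set with covering radius \(R\). If
\begin{equation}\label{eq:low congruence}
N_X^*(T) \leq \left(\frac{T}{700R}\right)^2
\end{equation}
for some \(T > 0\), then \(X + v = X\) for some \(v \neq \zero\).
\end{theorem}

In particular, the question of \cite[Section 2]{LP03} has a negative answer:

\begin{corollary}
Every non-periodic planar Delone set satisfies \(\liminf_{T \to \infty} N_X^*(T)/T^2 > 0\).
\end{corollary}

For the rest of the section we assume (\ref{eq:low congruence}), and take \(\cP = \one_X\) and \(\ell = T/21\) in Notation \ref{not:scales}. Thus \(D = 2\ell\) and \(\rho = 20\ell\). Since \(N_X^*(T) \geq 1\), we have \(R \leq T/700 < \ell\).

\subsection{Local symmetries are translations}
Identify \(E\) with \(\C\). A \textbf{motion} is a map \(g(y) = \alpha y + b\) with \(|\alpha| = 1\). We call it \textbf{small} if \(|\alpha-1| \leq 1/2\). We say that an isometry \(g\) \textbf{preserves} \(\cP\) on a ball if \(\cP[gy] = \cP[y]\) for all \(y\) in that ball.

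The next lemma is a local form of the commutator argument in Bieberbach's theorem. Shortening a commutator over and over is not an option here, since each round loses a fixed amount of radius. Lemma \ref{lem:full} lets us stop after one round.

\begin{lemma}\label{lem:commute}
Let \(g\) and \(h\) be small motions that move \(z\) by at most \(\ell\) and preserve \(\cP\) on \(B(z,10\ell)\). Then \(gh = hg\).
\end{lemma}

\begin{proof}
Take \(z = 0\), and write \(g(y) = \alpha y + b\) and \(h(y) = \alpha' y + b'\), where \(|b|\), \(|b'| \leq \ell\). These maps and their inverses send \(B_s\) into \(B_{s+\ell}\). The difference
\[
t \coloneqq gh(y) - hg(y) = (\alpha-1)b' - (\alpha'-1)b
\]
does not depend on \(y\), and \(|t| \leq \ell\). Suppose that \(t \neq 0\). Then \(\alpha\) and \(\alpha'\) are not both \(1\), and by symmetry we may assume that \(\alpha \neq 1\). As \(g\) is small, \(\alpha\) is not real.

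Any \(y \in B_{7\ell}\) equals \(hg(y_0)\) for some \(y_0 \in B_{9\ell}\). Hence
\[
\cP[y] = \cP[y_0] = \cP[gh(y_0)] = \cP[y+t] \quad \text{for all } y \in B_{7\ell}.
\]
Next, for \(|u| \leq \ell\) and \(\ell \leq s \leq 9\ell\), we have the implication
\begin{equation}\label{eq:conjugate}
\cP[y+u] = \cP[y] \text{ for all } y \in B_s \quad \Longrightarrow \quad \cP[y+\alpha u] = \cP[y] \text{ for all } y \in B_{s-\ell}.
\end{equation}
Indeed, any \(y \in B_{s-\ell}\) equals \(g(y_0)\) with \(y_0 \in B_s\), and then \(y + \alpha u = g(y_0+u)\) with \(y_0+u \in B_{10\ell}\). So \(t\) and \(\alpha t\) both belong to \(\Per(0,6\ell) = \Per(0,3D)\). They are linearly independent over \(\R\). By Lemma \ref{lem:continuation}, there is a crystal \(\cF\) on \(E\) that agrees with \(\cP\) on \(B_{4\ell}\) and has \(t\) as a period.

Take \(x \in X \cap B_\ell\). Every period \(u\) of \(\cF\) with \(|u| \leq \ell\) satisfies \(x+u \in X\), so there are only finitely many. Let \(u\) be a shortest non-zero one. Then \(\cP[y+u] = \cP[y]\) for all \(y \in B_{3\ell}\). By (\ref{eq:conjugate}), \(\cF[y+\alpha u] = \cF[y]\) for all \(y \in B_{2\ell} = B_D\), so \(\alpha u\) is a period of \(\cF\) by Lemma \ref{lem:full}. But then \((\alpha-1)u\) is a non-zero period shorter than \(u\), a contradiction.
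\end{proof}

\begin{proposition}\label{prop:translations}
For every \(z \in E\) we have \(\Per(z,\rho) \neq \{\zero\}\).
\end{proposition}

\begin{proof}
Let \(G(z)\) be the set of small motions, other than the identity, that move \(z\) by at most \(\ell/2\) and preserve \(\cP\) on \(B(z,\rho)\). We show that \(G(z)\) is non-empty and consists of translations.

Put \(\nu \coloneqq T/700R \geq 1\). The discs of radius \(R\) about the points of \(X \cap B(z,\ell/5)\) cover \(B(z,\ell/5-R)\). Comparing areas,
\[
\#\big(X \cap B(z,\ell/5)\big) \geq \Big(\frac{\ell}{5R}-1\Big)^2 = \Big(\frac{20\nu}{3}-1\Big)^2 \geq \Big(\frac{17\nu}{3}\Big)^2 > 26\, N_X^*(T).
\]
Choose a representative of each congruence class of \(T\)-patches. For \(x \in X\), let \(O_x \in \mathrm{O}(2)\) carry the appropriate representative to the \(T\)-patch at \(x\). Divide each of the two components of \(\mathrm{O}(2)\) into \(13\) equal arcs. There are then distinct \(x\), \(x' \in X \cap B(z,\ell/5)\) with congruent \(T\)-patches and with \(O_x\), \(O_{x'}\) in the same arc. The map \(g(y) \coloneqq x' + O_{x'}O_x^{-1}(y-x)\) is a motion other than the identity, and it is small because \(2\pi/13 < 1/2\). It preserves \(\cP\) on \(B(x,T) \supseteq B(z,\rho)\), and
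\[
|gz-z| \leq |x'-x| + \tfrac{1}{2}|z-x| \leq \ell/2.
\]
So \(g \in G(z)\).

Now let \(|z-z'| \leq \ell\), \(g \in G(z)\) and \(g' \in G(z')\). Then \(|g'z - z| \leq |g'z'-z'| + \frac{1}{2}|z-z'| \leq \ell\), so \(g\) and \(g'\) commute by Lemma \ref{lem:commute}. If \(g\) is a rotation with centre \(p\), it follows that \(g'\) fixes \(p\), and so is also a rotation with centre \(p\).

Suppose that some \(G(z)\) contains a rotation, with centre \(p\). Moving in steps of length at most \(\ell\), we find that \emph{every} \(G(z')\) consists of rotations with centre \(p\). Let \(x\), \(x' \in X\) have congruent \(T\)-patches, so that some isometry \(\phi\) with \(\phi(x) = x'\) preserves \(\cP\) on \(B(x,T)\). Any \(g \in G(x)\) maps \(B(x,\rho)\) into \(B(x,T)\), from which it follows that \(\phi g \phi^{-1} \in G(x')\). This rotation has centre \(\phi(p)\). So \(\phi(p) = p\), and \(|x-p| = |x'-p|\). Thus \(|x-p|\) takes at most \(N_X^*(T)\) values as \(x\) ranges over \(X\), which is absurd since \(X\) is unbounded.

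Hence each \(G(z)\) contains a translation, whose vector is a non-zero element of \(\Per(z,\rho)\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:congruence}}
Let \(K\) be the set of lengths of the non-zero vectors in \(\bigcup_z \Per(z,\rho)\). As in the proof of Lemma \ref{lem:pigeonhole}, each of these vectors belongs to a \(T\)-patch. There are finitely many \(T\)-patches up to congruence, so \(K\) is finite.

By Proposition \ref{prop:translations} we may take the cells of Proposition \ref{prop:cells}, whose three properties we refer to as (1)--(3). If all cells have rank \(2\), then by (3) there is only one, so \(\cP\) is a crystal and we are done. So assume that there is a cell of rank \(1\).

Let \(C\) be such a cell and \(x \in C\). By (1), the non-zero space \(W(x,\rho)\) is the direction of the line \(H_C\). By (2), \(C\) contains \(H_C \cap B(x,D)\). It follows that \(C = H_C\). Since cells are disjoint, those of rank \(1\) are parallel lines, and we take them to be horizontal. Any other horizontal line meets only cells of rank \(2\), so lies in a single cell by (3). Thus every cell is a union of horizontal lines.

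Next let \(C\) have rank \(2\). Since \(C \neq E\), there are \(x \in C\) and \(z \notin C\) with \(|x-z| \leq D\). By (3), the cell of \(z\) has rank \(1\). Applying (1) to both cells, the vectors of \(\Per(z,\rho)\) are horizontal and are periods of \(\cF_C\). So \(\cF_C\) has a horizontal period with length in \(K\).

For \(n \in \Z\), consider the strip \(\Sigma_n \coloneqq \R \times [(n-1)D,(n+1)D]\) and the point \(z_n \coloneqq (0,nD)\). Every cell meeting \(\Sigma_n\) meets \(B(z_n,D)\). If one of these cells has rank \(1\), then by (1) the vectors of \(\Per(z_n,\rho)\) are horizontal and are periods of the crystals of all these cells. Otherwise, by (3), \(\Sigma_n\) lies in a single cell of rank \(2\). In both cases there is some \(q_n \in K\) such that \(X \cap \Sigma_n\) is invariant under translation by \((q_n,0)\).

The strip \(\Sigma_n \cap \Sigma_{n+1}\) has width \(D \geq 2R\), so contains a point \(x \in X\). Then \(X\) contains \(x + (q_n\Z + q_{n+1}\Z) \times \{0\}\), and discreteness forces \(q_{n+1}/q_n\) to be rational. So all the \(q_n\) are rational multiples of \(q_0\). They take finitely many values, and therefore have a common integer multiple \(q > 0\). The vector \((q,0)\) is a period of \(X\). \qed

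\section{Examples}
\label{sec:examples}

\begin{example}[The exponents are optimal]\label{exp:sharp}
Let \(1 \leq j \leq d\), \(Y \coloneqq \Z^{j-1} \times \{0\}^{d-j+1}\) and \(X \coloneqq \Z^d \setminus Y\). A \(T\)-patch of \(X\) is determined by the last \(d-j+1\) coordinates of its centre, and is the full lattice patch unless these are all at most \(T\) in modulus. So \(N_X(T) = O(T^{d-j+1})\).

Suppose that \(\one_X\) were a finite sum of functions with \(j\) independent periods each. The same would be true of \(\one_Y = \one_{\Z^d} - \one_X\). Each summand has a period \(w_i\) outside the span of \(Y\), and \(\Delta_{w_1} \cdots \Delta_{w_n} \one_Y = 0\). Choose a linear functional that vanishes on \(Y\) but on no \(w_i\), and change signs so that it is positive on every \(w_i\). Then no non-empty sum of the \(w_i\) lies in \(Y\), so \(\Delta_{w_1} \cdots \Delta_{w_n} \one_Y(\zero) = \pm 1\), a contradiction.

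Thus the exponent in Theorem \ref{thm:decomposition} cannot be increased, and the constant cannot be made arbitrary. The case \(d=2\), \(j=1\) shows the same for Theorem \ref{thm:congruence}.
\end{example}

\begin{example}[Low complexity without periods or the Meyer property]\label{exp:layers}
That low complexity does not force a period is due to Cassaigne. Here is a simple instance that also lies outside the Meyer class. Let \(h(t) \coloneqq t\) for \(t \geq 0\) and \(h(t) \coloneqq \sqrt{2}\, t\) for \(t < 0\). Put \(Y_0 \coloneqq \Z^2 \times h(\Z)\) and
\[
Y_1 \coloneqq \bigcup_{m \geq 1 \text{ odd}} 2^m\Z \times \Z \times \{8^m\}, \qquad Y_2 \coloneqq \bigcup_{m \geq 2 \text{ even}} \Z \times 2^m\Z \times \{8^m\}.
\]
Then \(X \coloneqq Y_0 \setminus (Y_1 \cup Y_2)\) is a Delone set in \(\R^3\). A period of \(X\) preserves the set of heights \(h(\Z)\), so is horizontal. Each of its first two coordinates is then divisible by arbitrarily high powers of \(2\), so \(X\) is non-periodic. It is not a Meyer set, since \(X-X\) contains \((0,0,p+q\sqrt{2})\) for all \(p\), \(q \in \N\).

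To count patches, let \(T \geq 2\) and consider a centre \((a,b,t) \in X\). If \(t < -2T\) there is only one patch. If \(|t| \leq 2T\), only altered layers with \(8^m \leq 3T\) are visible. The patch is then determined by \(t\) and by \(a\), \(b\) modulo a power of \(2\) that is at most \((3T)^{1/3}\), giving \(O(T^{5/3})\) patches. If \(t > 2T\), at most one altered layer is visible. There are \(O(T)\) choices for its relative height and two for its direction. There are also only \(O(T)\) ways for a residue class modulo a power of \(2\) to meet \([-T,T]\), since the moduli up to \(2T\) have sum at most \(4T\), and the others leave at most one point. Hence \(N_X(T) = O(T^2)\).

So Theorem \ref{thm:decomposition} applies with \(j=1\), and more than one summand is needed. In this case a decomposition can be seen directly, namely \(\one_X = \one_{Y_0} - \one_{Y_1} - \one_{Y_2}\).
\end{example}

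\begin{thebibliography}{EKM03}

\bibitem[CK15]{CK15}
V.~Cyr and B.~Kra.
Nonexpansive \(\Z^2\)-subdynamics and Nivat's conjecture.
\emph{Trans. Amer. Math. Soc.}, 367:6487--6537, 2015.

\bibitem[DLS98]{DLS98}
N.~P. Dolbilin, J.~C. Lagarias and M.~Senechal.
Multiregular point systems.
\emph{Discrete Comput. Geom.}, 20:477--498, 1998.

\bibitem[EKM03]{EKM03}
C.~Epifanio, M.~Koskas and F.~Mignosi.
On a conjecture on bidimensional words.
\emph{Theoret. Comput. Sci.}, 299:123--150, 2003.

\bibitem[Gaj92]{Gaj92}
Z.~Gajda.
Note on decomposition of bounded functions into the sum of periodic terms.
\emph{Acta Math. Hungar.}, 59:103--106, 1992.

\bibitem[HK24]{HK24}
P.~Herva and J.~Kari.
On the periodic decompositions of multidimensional configurations.
arXiv:2409.14948, 2024.

\bibitem[HK25]{HK25}
P.~Herva and J.~Kari.
An algebraic approach to periodicity and complexity of Delone sets.
arXiv:2504.20709, 2025.

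\bibitem[Hof95]{Hof95}
A.~Hof.
On diffraction by aperiodic structures.
\emph{Comm. Math. Phys.}, 169:25--43, 1995.

\bibitem[KS20]{KS20}
J.~Kari and M.~Szabados.
An algebraic geometric approach to Nivat's conjecture.
\emph{Inform. and Comput.}, 271:104481, 2020.

\bibitem[Len04]{Len04}
D.~Lenz.
Aperiodic linearly repetitive Delone sets are densely repetitive.
\emph{Discrete Comput. Geom.}, 31:323--326, 2004.

\bibitem[LP02]{LP02}
J.~C. Lagarias and P.~A.~B. Pleasants.
Local complexity of Delone sets and crystallinity.
\emph{Canad. Math. Bull.}, 45:634--652, 2002.

\bibitem[LP03]{LP03}
J.~C. Lagarias and P.~A.~B. Pleasants.
Repetitive Delone sets and quasicrystals.
\emph{Ergodic Theory Dynam. Systems}, 23:831--867, 2003.

\bibitem[LR90]{LR90}
M.~Laczkovich and Sz.~Gy. R\'{e}v\'{e}sz.
Decompositions into the sum of periodic functions belonging to a given Banach space.
\emph{Acta Math. Hungar.}, 55:353--363, 1990.

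\bibitem[MH38]{MH38}
M.~Morse and G.~A. Hedlund.
Symbolic dynamics.
\emph{Amer. J. Math.}, 60:815--866, 1938.

\bibitem[Mos92]{Mos92}
B.~Moss\'{e}.
Puissances de mots et reconnaissabilit\'{e} des points fixes d'une substitution.
\emph{Theoret. Comput. Sci.}, 99:327--334, 1992.

\bibitem[QZ04]{QZ04}
A.~Quas and L.~Zamboni.
Periodicity and local complexity.
\emph{Theoret. Comput. Sci.}, 319:229--240, 2004.

\bibitem[Sol98]{Sol98}
B.~Solomyak.
Nonperiodicity implies unique composition for self-similar translationally finite tilings.
\emph{Discrete Comput. Geom.}, 20:265--279, 1998.

\bibitem[Wal25]{Wal25}
J.~J. Walton.
Recognisability for generalised hierarchical pattern spaces of finite local complexity.
arXiv:2509.21001, 2025.

\end{thebibliography}

\end{document}
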